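\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{rhp}[Theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ta}{\mathcal{T}_{\mathrm{a}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the Absence of Poles of Painlev\'e Transcendents\\ in Their Stokes Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each Painlev\'e equation, written with a parameter $\hbar$, has formal power series solutions with algebraic leading terms. Away from Stokes curves these series are Borel summable, and their sums, which include the tritronqu\'ee solutions, are known to be free of poles when $\hbar$ is sufficiently small. We prove that they are free of poles for every $\hbar>0$. This holds for all six equations with generic complex parameters, and no reality condition is needed. It follows from a theorem on spectral curves of genus zero with any number of poles: the Riemann--Hilbert problem on the Stokes graph is solvable for all $\hbar>0$, and a ratio formed from its solution has positive real part. The proof rests on a minimum principle. We deduce error bounds with explicit constants and, for every complex $\alpha$, an explicit pole-free domain for the increasing tritronqu\'ee solutions of the Painlev\'e-II equation. We also show that for the Painlev\'e-VI equation the ray $\hbar>0$ cannot be replaced by any fixed sector.

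\medskip\noindent
\emph{Key words:} Painlev\'e equations; tronqu\'ee solutions; vanishing lemma; Borel summation

\noindent
\emph{Mathematics Subject Classification:} 33E17; 34M55; 34M60; 35Q15
\end{abstract}

\section{Introduction}

For every $\alpha\in\mathbb{C}$ and each choice of sign, the Painlev\'e-II equation
\begin{gather}
\frac{\dd^2u}{\dd x^2}=xu+2u^3-\alpha \label{eq:PII}
\end{gather}
has exactly one solution satisfying
\begin{gather}
u^\pm_{\mathrm{TT}}(x;\alpha)=\pm\ii\left(\frac{x}{2}\right)^{1/2}+O\big(x^{-1}\big),\qquad x\to\infty,\qquad |\arg(x)|<\frac23\pi; \label{eq:TT}
\end{gather}
see \cite{JM} and \cite[Chapter~11]{FIKN}. These are \emph{increasing tritronqu\'ee} solutions. Miller \cite{Miller} studied them for complex $\alpha$, since such values arise for rogue waves of infinite order \cite{BLM} and for rational solutions of the Painlev\'e-III equation \cite{BMS}. They have since appeared in the focusing nonlinear Schr\"odinger equation on a nonzero background \cite{ZGW}. In these applications the solution is evaluated at finite $x$, where \eqref{eq:TT} does not exclude poles. Miller proved that $u^-_{\mathrm{TT}}\big(x;\frac12+\ii p\big)$ has no real poles when $p>0$ \cite[Theorem~1.4]{Miller}. His tool was Zhou's vanishing lemma \cite{Zhou}, which needs a Schwarz symmetry and therefore confines both $x$ and $\alpha$ to lines.

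Behind this is a general question: does a Painlev\'e transcendent that is asymptotically free of poles in some region have no poles there at all? For the tritronqu\'ee solution of the Painlev\'e-I equation this is the Dubrovin conjecture \cite{DGK}, proved by Costin, Huang, and Tanveer \cite{CHT} using accurate approximate solutions. Novokshenov \cite{Nov} extended the conjecture to other truncated solutions. For \eqref{eq:PII} with $\alpha=0$, Bertola \cite{Bertola} found a pole-free region for the Ablowitz--Segur family, and Huang, Xu, and Zhang \cite{HXZ} settled the case of the Hastings--McLeod solution. These proofs use estimates tailored to a particular solution or family.

When the equation contains parameters, sectors are replaced by the Stokes regions of the WKB theory of Kawai and Takei \cite{KT}. In that theory the equation carries a parameter $\hbar$, and the analogues of the tritronqu\'ee solutions are Borel sums of formal power series in $\hbar$. Summability was studied by Kamimoto and Koike \cite{KK}. The Riemann--Hilbert problems of the sums were recently determined by Alameddine, Marchal, Nikolaev, and Orantin \cite{AMNO} for the Painlev\'e-I equation and by Alameddine, Laub, and Marchal \cite{ALM} for all six equations. Borel summation, like the steepest descent method \cite{DZ}, excludes poles only for $\hbar$ below a threshold that depends on the point and on the parameters. The purpose of this paper is to remove the threshold.

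We begin with the underlying linear result. Let $Q(z)\,\dd z^2$ be a rational quadratic differential on the sphere with exactly two points $a$, $b$ of odd order. We assume that $a$ is a simple zero and that $b$ is either a simple zero or a pole of order at least three. There may be any number of zeros and poles of even order. The double cover $\R$ branched over $a$ and $b$ has genus zero. Let $\sigma$ be the sheet exchange and let $\omega:=2Q^{1/2}\,\dd z$, a meromorphic differential on $\R$.

From each simple zero of $Q$ there issue three arcs on $\R$ along which the integral $s:=\int\omega$, taken from that zero, is positive and increasing. We call $Q$ \emph{admissible} if each of these arcs tends to a pole of $\omega$ without meeting a zero. In this case $\Gamma$ denotes the union of the three or six open arcs, oriented by increasing $s$. It is disjoint from $\sigma(\Gamma)$. We write $g^\sigma:=g\circ\sigma$.

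\begin{rhp}\label{rhp:g}
Let $Q$ be admissible and $\re(\hbar)>0$. Find a scalar function $g$ with the following properties.
\begin{itemize}\itemsep=0pt
\item[]\textbf{Analyticity:} $g$ is analytic and bounded on $\R\setminus\overline{\Gamma}$, with continuous boundary values on $\Gamma$.
\item[]\textbf{Jump condition:} $g_+=g_--\ii\ee^{-s/\hbar}g^\sigma$ on $\Gamma$.
\end{itemize}
\end{rhp}

The jump condition is the WKB connection formula of Voros \cite{Voros}. Problems of this form appear in \cite{ALM,AMNO} and, as integral equations, in \cite{Gaiotto,HN}. Our first result is global solvability.

\begin{Theorem}\label{thm:main}
Let $Q$ be admissible and let $\hbar>0$ be arbitrary. The solutions of Riemann--Hilbert Problem~{\rm\ref{rhp:g}} form a vector space of dimension one. A nonzero solution has no zeros in $\R\setminus\overline\Gamma$, has a nonzero limit at every pole of $\omega$, and satisfies
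\[
\inf\re(g/g^\sigma)>0.
\]
\end{Theorem}

No symmetry of $\Gamma$ is assumed. The proof uses instead the fact that $\ee^{-s/\hbar}$ is real and decreasing along $\Gamma$, which makes the logarithm of $\re\big(g\overline{g^\sigma}\big)$ superharmonic across the contour. The statement was suggested by a theorem of Deroin and Tholozan \cite{DT}: certain representations of punctured sphere groups in $\mathrm{PSL}(2,\mathbb{R})$ admit equivariant holomorphic maps to a half-plane for every complex structure. Our proof does not use their result.

To apply Theorem~\ref{thm:main}, we write the six Painlev\'e equations in the common form
\begin{gather}
\ddot q=\frac{P_z}{2P}\dot q^2+\left(\frac{\dot\kappa}{\kappa}+\frac{P_t}{P}\right)\dot q+\frac{2\kappa^2}{\hbar^2}PV_z+E. \label{eq:PJ}
\end{gather}
Dots denote derivatives in $t$, and $P(z,t)$, $V(z,t)$ and their partial derivatives are evaluated at $z=q$. The term $E$ equals $q(q-1)/(2t(t-1)(q-t))$ in case VI and is zero otherwise. The remaining data are
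\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|l}
 & \kappa & P & V\\ \hline
\mathrm{I} & \frac12 & 1 & 4z^3+2tz\\
\mathrm{II} & \frac12 & 1 & z^4+tz^2-2\alpha z\\
\mathrm{III} & \frac2t & z^2 & \frac1{16}\big(\gamma t^2z^2+2\alpha tz-\frac{2\beta t}{z}-\frac{\delta t^2}{z^2}\big)\\
\mathrm{IV} & 2 & z & \frac1{16}z(z+2t)^2-\frac{\alpha z}4-\frac{\beta}{8z}\\
\mathrm{V} & \frac1t & z(z-1)^2 & \frac12\big(\alpha z-\frac{\beta}{z}-\frac{\gamma t}{z-1}-\frac{\delta t^2z}{(z-1)^2}\big)\\
\mathrm{VI} & \frac1{t(t-1)} & z(z-1)(z-t) & \frac12\big(\alpha z-\frac{\beta t}{z}-\frac{\gamma(t-1)}{z-1}-\big(\delta-\frac12\big)\frac{t(t-1)}{z-t}\big)
\end{array}
\]
For $\hbar=1$ these are the standard forms \cite[Section~32.2]{DLMF}, with the sign of $\alpha$ in case II chosen as in \eqref{eq:PII}. The parameters are complex. We assume $\gamma\delta\ne0$ in case III, $\beta\neq0$ in case IV, $\alpha\beta\delta\neq0$ in case V, and $\alpha\beta\gamma(2\delta-1)\neq0$ in case VI.

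Let $\T$ be the set of pairs $(t,c)$ such that $t$ is not a fixed singularity, $P(c,t)\neq0$, and
\begin{gather}
Q(z):=\frac{V(z,t)-V(c,t)}{P(z,t)} \label{eq:Q}
\end{gather}
has a double zero at $c$ and otherwise only simple zeros. Thus $c=c(t)$ is a simple root of $V_z=0$, and $t$ is a local coordinate on $\T$. Equation \eqref{eq:PJ} has a unique formal power series solution with leading term $c$, the \emph{zero-parameter solution}
\begin{gather}
c(t)+\hbar^2q_1(t)+\hbar^4q_2(t)+\cdots. \label{eq:formal}
\end{gather}
The \emph{Stokes curves} of \eqref{eq:PJ} are those trajectories $2\kappa^2P(c,t)V_{zz}(c,t)\,\dd t^2>0$ that leave $\T$ after a finite length, for instance by running into a turning point, where $V_{zz}(c,t)=0$.

The differential defined by \eqref{eq:Q} has two simple zeros, except in case I, where it has one simple zero and a pole of order seven. The residues of $\omega$ do not depend on $(t,c)$, and we denote by $\Lambda$ the additive group that they generate. In case I, $\Lambda=\{0\}$. For the other cases we list the residues up to sign, together with a function $m(t)$ needed below:
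\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
 & \text{residues} & m\\ \hline
\mathrm{II} & 2\alpha & 1\\
\mathrm{III} & \alpha/(2\sqrt\gamma),\ \beta/(2\sqrt{-\delta}) & \sqrt\gamma\\
\mathrm{IV} & \alpha,\ \sqrt{-\beta/2} & 1\\
\mathrm{V} & \sqrt{2\alpha},\ \sqrt{-2\beta},\ \gamma/\sqrt{-2\delta} & \sqrt{2\alpha}/t\\
\mathrm{VI} & \sqrt{2\alpha},\ \sqrt{-2\beta},\ \sqrt{2\gamma},\ \sqrt{1-2\delta} & \sqrt{2\alpha}/(t(t-1))
\end{array}
\]
Let $\Ta\subset\T$ be the set on which $Q$ is admissible. We call its components \emph{Stokes regions}.

\begin{Theorem}\label{thm:six}
The following hold for each of the six equations \eqref{eq:PJ}.
\begin{enumerate}\itemsep=0pt
\item[{\rm(i)}] The set $\Ta$ is open. If $\Lambda\cap\ii\mathbb{R}=\{0\}$, it contains every point of $\T$ that is not on a Stokes curve.
\item[{\rm(ii)}] On $\Ta$ the series \eqref{eq:formal} is Borel summable, and its sum $q(t;\hbar)$ continues analytically along the whole ray $\hbar>0$. For every $\hbar>0$ it is a solution of \eqref{eq:PJ} without poles on $\Ta$, and $P(q,t)\neq0$ there.
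\item[{\rm(iii)}] In cases {\rm II--VI}, for every $\hbar>0$ there is an analytic function $f_\infty$ on $\Ta$ such that
\begin{gather}
q=c+\frac{\hbar}{m}\frac{\dd}{\dd t}\log(f_\infty),\qquad \re(f_\infty)>0. \label{eq:Herglotz}
\end{gather}
In particular, $|q-c|\le2\hbar/(|m|d)$ at the center of any disk of radius $d$ in the $t$-plane that lifts to $\Ta$.
\end{enumerate}
\end{Theorem}

The condition on $\Lambda$ in (i) holds outside countably many real hypersurfaces in the space of parameters, and it holds whenever the residues are real. Summability in (ii) is not the new point \cite{ALM,KK}; we include a short proof in order to identify our solution. The new assertions are those valid for all $\hbar>0$. In case VI, for example, $q$ omits the four values $0$, $1$, $t$, $\infty$ throughout each Stokes region.

We now return to \eqref{eq:PII}, so that $\hbar=1$. The roots of $2c^3+xc-\alpha=0$ with $c\neq0$ are parametrized by $x=\alpha/c-2c^2$, and the Stokes curves are trajectories of
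\begin{gather}
\big(6c^2+x\big)\,\dd x^2=\big(4c^3+\alpha\big)^3c^{-5}\,\dd c^2. \label{eq:PIIqd}
\end{gather}
This differential has six half-plane domains \cite{Strebel} at $c=\infty$. Let $\Omega^\pm(\alpha)$ be the one containing $c=\pm\ii y$ for large $y>0$. With a suitable constant of integration, the elementary integral
\[
X:=\int\big({-}6c^2-x\big)^{1/2}\,\dd x\sim\tfrac{2\sqrt2}{3}x^{3/2}
\]
maps $\Omega^\pm(\alpha)$ conformally onto $\re(X)>0$. The boundary of $\Omega^\pm(\alpha)$ passes through a zero of $4c^3+\alpha$. Its image in the $x$-plane contains all large $x$ in each closed subsector of $|\arg(x)|<\frac13\pi$, and for $\alpha=0$ it is exactly this sector.

\begin{Theorem}\label{thm:TT}
Let $\alpha\in\mathbb{C}$ be arbitrary and let $c\in\Omega^\pm(\alpha)$. Then $x=\alpha/c-2c^2$ is not a pole of $u^\pm_{\mathrm{TT}}(\,\cdot\,;\alpha)$, and
\begin{gather}
\big|u^\pm_{\mathrm{TT}}(x;\alpha)-c\big|\le\frac{\big|6c^2+x\big|^{1/2}}{\re(X)}. \label{eq:TTbound}
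\end{gather}
\end{Theorem}

These domains fill only the central half of the sector in \eqref{eq:TT}, and we prove nothing about the rest of that sector. Likewise, for the Painlev\'e-I equation Theorem~\ref{thm:six} gives a pole-free sector of opening $\frac45\pi$, whereas that of \cite{CHT} has opening $\frac85\pi$. By scaling, the larger sector amounts to the absence of poles in the Stokes region for all $\re(\hbar)>0$. One might hope that this stronger form of the Dubrovin conjecture holds for every Painlev\'e equation. Our last result shows that it does not, and that the ray $\hbar>0$ is optimal in Theorem~\ref{thm:six} as a whole.

\begin{Theorem}\label{thm:sharp}
For every $\varepsilon>0$ there are parameters of the Painlev\'e-VI equation and a point of $\Ta$ at which the Borel sum of \eqref{eq:formal}, continued from small positive $\hbar$ within the sector $|\arg(\hbar)|<\varepsilon$, has a pole.
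\end{Theorem}

In Section~\ref{sec:reduction} we convert Riemann--Hilbert Problem~\ref{rhp:g} into a problem of standard type and solve it for small $\hbar$. Sections~\ref{sec:main}, \ref{sec:six}, \ref{sec:TT}, and \ref{sec:sharp} contain the proofs of the four theorems in order. The local parametrices are constructed in Appendix~\ref{app}.

\subsection*{Notation}
On an oriented arc, the subscript $+$ refers to the left side and the subscript $-$ to the right side. Functions of $z$ are identified with $\sigma$-invariant functions on $\R$. The letters $C$ and $\epsilon$ denote positive constants that may change from line to line. An asymptotic power series in $\hbar$ is a \emph{Gevrey expansion} if the remainder after $n$ terms is at most $C^{n+1}n!|\hbar|^n$ for all $n$.

\section{Reduction to a standard Riemann--Hilbert problem}\label{sec:reduction}

Riemann--Hilbert Problem~\ref{rhp:g} does not depend on the coordinate on the sphere. In this section, in Section~\ref{sec:main}, and in the appendix we choose $z$ so that $z=\infty$ is neither a zero nor a pole of $Q\,\dd z^2$ and does not lie under $\Gamma$. Set
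\[
r:=\big((z-a)(z-b)\big)^{1/2},\qquad \rho:=\prod_j|z-a_j|^{1/2},\qquad \|g\|:=\sup\frac{|g|}{\min(1,\rho)^{1/2}},
\]
where $a_j$ runs over the one or two simple zeros of $Q$. The function $r$ is meromorphic on $\R$ and $r^\sigma=-r$. Fix any $\hbar_1>0$ and $\vartheta\in\big(0,\frac12\pi\big)$, and let $S$ be the sector $0<|\hbar|<\hbar_1$, $|\arg(\hbar)|<\vartheta$.

\subsection{Parametrices}

The following lemma is proved in the appendix.

\begin{Lemma}\label{lem:param}
There are arbitrarily small disjoint closed disks in the $z$-plane, one about each simple zero and each pole of $Q$, and functions $\phi_1$, $\phi_2$ defined over a neighborhood of these disks for $\hbar\in S$, with the following properties.
\begin{enumerate}\itemsep=0pt
\item[{\rm(a)}] Each $\phi_k$ is analytic off $\overline\Gamma$ and satisfies the jump condition, and $\phi_1\phi_2^\sigma-\phi_1^\sigma\phi_2=-2r$.
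\item[{\rm(b)}] The functions $\phi_k/\rho^{1/2}$ are bounded, and analytic in $\hbar$ in the uniform norm.
\item[{\rm(c)}] As $\hbar\to0$ in $S$, the $\phi_k$ have Gevrey expansions with leading terms $1$ and $r$, uniformly over the boundary circles. Over the disks about the poles, $\phi_1-1$ and $\phi_2-r$ are uniformly $O\big(\ee^{-\epsilon/|\hbar|}\big)$.
\item[{\rm(d)}] Over the disk about a simple zero $a_j$, the function $(z-a_j)^{-1/4}\ee^{s/(2\hbar)}\phi_k$ continues from each sector to an analytic function of $z$. For real $\hbar\in S$ we have there $|\arg(\phi_1)|\le\frac16\pi$, $\inf|\phi_1|/\rho^{1/2}>0$, and $|\phi_2|\le C|\phi_1|$ with $C$ independent of $\hbar$.
\item[{\rm(e)}] Let $w$ be a local coordinate centered at a pole $p$ of $\omega$. The germ of $\phi_k$ at $w$ continues analytically to the disk of radius $\epsilon|w|$ about $w$, and on this disk it tends uniformly to a limit $\phi_k(p)$ as $w\to0$.
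\end{enumerate}
\end{Lemma}

Outside the disks we put $\phi_1:=1$ and $\phi_2:=r$. Given a solution $g$, define a row vector $\mathbf{e}=(e_1,e_2)$ by
\begin{gather}
(g,g^\sigma)=\mathbf{e}\,\boldsymbol{\Phi},\qquad \boldsymbol{\Phi}:=\begin{bmatrix}\phi_1&\phi_1^\sigma\\ \phi_2&\phi_2^\sigma\end{bmatrix},\qquad\text{so that}\qquad g=e_1\phi_1+e_2\phi_2. \label{eq:e}
\end{gather}
Then $\mathbf{e}$ is a function of $z$. It has no jumps inside the disks, and it is $O\big(|r|^{-1}\big)$ at their centers, so it is analytic there. It is also analytic at infinity, with $e_2(\infty)=0$.

Let $\Sigma$ be the compact contour formed by the circles and the projection of $\Gamma$ outside the disks. On $\Sigma$ we have $\mathbf{e}_+=\mathbf{e}_-\mathbf{J}$. Writing $\mathbf{N}$ for the value of $\boldsymbol\Phi$ outside the disks, the jump matrix is
\[
\mathbf{J}=\boldsymbol{\Phi}\mathbf{N}^{-1}\ \ \text{on the clockwise circles},\qquad \mathbf{J}=\mathbf{N}\begin{bmatrix}1&0\\-\ii\ee^{-s/\hbar}&1\end{bmatrix}\mathbf{N}^{-1}\ \ \text{on the arcs}.
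\]
Conversely, every bounded solution $\mathbf{e}$ of this problem with $e_2(\infty)=0$ gives a solution $g$ by \eqref{eq:e}.

The matrix $\mathbf{J}$ has unit determinant, is analytic near each piece of $\Sigma$, and satisfies the cyclic condition at each intersection point. We use the following standard facts about such problems \cite{Zhou}, \cite[Chapters~3 and~8]{FIKN}. Let $\mathcal{C}_-$ be the right boundary value of the Cauchy integral on $\Sigma$. Then
\[
\mathcal{A}(\hbar)\mathbf{v}:=\mathbf{v}-\mathcal{C}_-\big(\mathbf{v}(\mathbf{J}-\mathbb{I})\big)
\]
is a Fredholm operator of index zero on $L^2(\Sigma)$. The bounded solutions $\mathbf{e}$ correspond to the solutions of $\mathcal{A}(\hbar)\mathbf{e}_-=\mathbf{e}(\infty)$. Since the jumps are analytic, $L^2$ bounds on $\mathbf{e}_-$ imply uniform bounds on $\mathbf{e}$.

Hence, when $\mathcal{A}(\hbar)$ is invertible, the solutions of Riemann--Hilbert Problem~\ref{rhp:g} are the multiples of the \emph{normalized solution} $g_\hbar$, for which $\mathbf{e}(\infty)=(1,0)$.

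\subsection{Behavior for small $\hbar$}

By Lemma~\ref{lem:param}(c), $\mathbf{J}$ has a Gevrey expansion in $L^\infty(\Sigma)$ with leading term $\mathbb{I}$. Therefore $\mathcal{A}(\hbar)$ is invertible for small $\hbar\in S$, and
\begin{gather}
\mathbf{e}(z)=(1,0)+O\big(|\hbar|/(1+|z|)\big). \label{eq:small}
\end{gather}
By the analytic Fredholm theorem and Lemma~\ref{lem:param}(b), $g_\hbar$ is a meromorphic function of $\hbar\in S$ in the norm $\|\cdot\|$.

\subsection{Dependence on parameters}\label{sec:parameters}

Suppose that $Q$ depends analytically on a parameter $\lambda$, in such a way that $a$, $b$, and the poles move analytically and keep their orders. Suppose also that $Q$ is admissible for $\lambda=\lambda_0$. Then it is admissible for nearby $\lambda$, and the $\phi_k$ depend analytically on $\lambda$ with uniform estimates; see Section~\ref{app:parameters}.

We may bend $\Gamma$ so that its projection does not depend on $\lambda$ outside smaller concentric disks. As the jump is analytic, this only replaces $g$ and the $\phi_k$ by analytic continuations. Then $\Sigma$ is fixed and $\mathbf{J}$ is analytic in $\lambda$. Hence $g_\hbar$ is analytic in $(\lambda,\hbar)$ wherever $\mathcal{A}$ is invertible.

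At a pole $p$, Lemma~\ref{lem:param}(e) and Cauchy's estimate give
\begin{gather}
\partial_w^k\big(g-g(p)\big)=o\big(w^{-k}\big),\qquad w\to0,\qquad k\ge0. \label{eq:gw}
\end{gather}
If the residues of $\omega$ do not depend on $\lambda$, the continuation in (e) exists jointly in $w$ and in $\lambda$ in a fixed neighborhood of $\lambda_0$ (Section~\ref{app:parameters}). In that case we also have, with the derivative taken at fixed $w$,
\begin{gather}
\partial_\lambda g\to\partial_\lambda\big(g(p)\big),\qquad w\to0. \label{eq:glambda}
\end{gather}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $\hbar$ is real and positive. To any solution $g$ we attach the function
\[
H:=\re\big(g\,\overline{g^\sigma}\big).
\]
It is a function of $z$, real-analytic off the projection of $\overline\Gamma$. We call $g$ \emph{positive} if $H\ge\epsilon\min(1,\rho)$ everywhere for some $\epsilon>0$. This is an open condition in the norm $\|\cdot\|$.

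Every solution has finite norm by \eqref{eq:e}. Since $|g||g^\sigma|\geq H$, a positive solution has $|g|$ comparable to $\min(1,\rho)^{1/2}$, and $\re(g/g^\sigma)=H/|g^\sigma|^2$ is bounded below by a positive constant. As $\hbar_1$ is arbitrary, it suffices to prove the following claim:
\begin{gather}
\text{$\mathcal{A}(\hbar)$ is invertible and $g_\hbar$ is positive for all $\hbar\in(0,\hbar_1)$.}\label{eq:claim}
\end{gather}

\subsection{A minimum principle}

Near a point of $\Gamma$ the function $g^\sigma$ is analytic, so by the jump condition both $g_+$ and $g_-$ continue analytically across $\Gamma$. Put $H_\pm:=\re\big(g_\pm\overline{g^\sigma}\big)$. In a full neighborhood of the point,
\begin{gather}
H_+-H_-=\re\big({-}\ii\ee^{-s/\hbar}\big)|g^\sigma|^2=-\ee^{-\re(s)/\hbar}\sin\big(\im(s)/\hbar\big)\,|g^\sigma|^2. \label{eq:difference}
\end{gather}
On the left of $\Gamma$ we have $H=H_+$ and $\im(s)>0$. On the right we have $H=H_-$ and $\im(s)<0$. Consequently, near $\Gamma$,
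\begin{gather}
H=\min(H_+,H_-). \label{eq:min}
\end{gather}

Fix $R$ so large that $\Sigma$ lies in the disk $|z|<R$.

\begin{Lemma}\label{lem:min}
If $g$ is positive, then $H/\rho\ge\min_{|z|=R}H/\rho$ throughout $|z|\le R$.
\end{Lemma}

\begin{proof}
Off the contour we have $\log(H)=2\log|g^\sigma|+\log\re(g/g^\sigma)$. The first term is harmonic. The second is the logarithm of a positive harmonic function, hence superharmonic. The same applies to $H_+$ and $H_-$ near a point of $\Gamma$, so by \eqref{eq:min} the function $\log(H)$ is superharmonic there too.

Since $\log(\rho)$ is harmonic away from the simple zeros, $\log(H/\rho)$ is superharmonic on $\mathbb{C}$ outside the finite set of simple zeros and poles of $Q$. By positivity it is bounded below near these points, so they are removable. The lemma now follows from the minimum principle.
\end{proof}

\subsection{Continuation in $\hbar$}

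For small $\hbar$, \eqref{eq:small} and Lemma~\ref{lem:param} give $g_\hbar=\phi_1(1+O(\hbar))$ over the disks about the simple zeros, and $g_\hbar=1+O(\hbar)$ elsewhere. Thus $|\arg(g_\hbar/g_\hbar^\sigma)|\le\frac13\pi+O(\hbar)$, and $g_\hbar$ is positive.

The set of $\hbar$ for which $\mathcal{A}(\hbar)$ is invertible and $g_\hbar$ is positive is open. Suppose that it contains an interval $(0,\hbar_*)$ with $\hbar_*<\hbar_1$. We show that it contains $\hbar_*$, which will prove \eqref{eq:claim}.

By meromorphy there is an integer $k\ge0$ such that $(\hbar_*-\hbar)^kg_\hbar$ converges in norm, as $\hbar\uparrow\hbar_*$, to a nonzero solution $g_*$ of the problem with $\hbar=\hbar_*$. Let $H_*\ge0$ and $\mathbf{e}_*$ correspond to $g_*$.

Consider the two sheets over a disk on the sphere that contains $|z|\ge R$ and avoids $\Sigma$. By Hurwitz's theorem, on each sheet $g_*$ is either zero-free or identically zero. If it is zero-free on both, then $\re(g_*/g_*^\sigma)$ is a nonnegative harmonic function, so it is strictly positive or identically zero. Hence either $H_*>0$ on $|z|\ge R$, including at infinity, or $H_*\equiv0$ there.

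The second case is impossible. Indeed, suppose that $H_*$ vanishes on one side of an arc of $\Gamma$. Then one of the real-analytic functions $H_\pm$ vanishes identically. By \eqref{eq:min} and $H_*\ge0$, $H_*$ vanishes on the other side as well. Crossing the arcs one at a time, we find that $H_*\equiv0$ everywhere. Now \eqref{eq:difference} shows that $g_*$ vanishes near $\sigma(\Gamma)$. Each of the three sectors between the arcs of $\Gamma$ at $a$ contains an arc of $\sigma(\Gamma)$, so $g_*$ vanishes near $a$. Then $\mathbf{e}_*$ vanishes on an open set, and therefore everywhere, a contradiction.

So $H_*>0$ on $|z|\ge R$. Passing to the limit in Lemma~\ref{lem:min}, we conclude that $g_*$ is positive.

It remains to show that $\mathcal{A}(\hbar_*)$ is injective. By positivity, \eqref{eq:e}, and Lemma~\ref{lem:param}(b), $\mathbf{e}_*$ is bounded away from zero on bounded sets. Also $\mathbf{e}_*(\infty)\neq0$, because its first entry is the value of $\frac12(g_*+g_*^\sigma)$ at infinity. Let $\mathbf{e}'$ be a solution vanishing at infinity. The determinant of the matrix with rows $\mathbf{e}_*$, $\mathbf{e}'$ is entire and vanishes at infinity, so it is zero. Hence $\mathbf{e}'$ is a scalar function times $\mathbf{e}_*$. This scalar has no jumps, is bounded, and vanishes at infinity, so $\mathbf{e}'=0$.

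Thus $\mathcal{A}(\hbar_*)$ is invertible, $k=0$, and $g_{\hbar_*}=g_*$ is positive. This proves \eqref{eq:claim} and Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:six}}\label{sec:six}

We return to the coordinate $z$ of \eqref{eq:Q}, in which the poles of $Q\,\dd z^2$ are $z=\infty$ and the zeros of $P$. By Section~\ref{sec:parameters}, the set $\Ta$ is open. By \eqref{eq:claim}, for each $\hbar>0$ the normalized solution $g$ depends analytically on $t$, locally on $\Ta$. Put $f:=g/g^\sigma$, which does not depend on the normalization.

\subsection{Definition of the solution}\label{sec:q}

Consider the $\sigma$-invariant function
\[
W:=gg^\sigma+\hbar\,\frac{g^\sigma\,\dd g-g\,\dd g^\sigma}{\omega}.
\]
Since $\hbar\,\dd\big(\ee^{-s/\hbar}\big)=-\ee^{-s/\hbar}\omega$, it has no jumps. At a simple zero $a_j$, the functions
\[
\psi_1:=(z-a_j)^{-1/4}\ee^{s/(2\hbar)}g,\qquad \psi_2:=(z-a_j)^{-1/4}\ee^{-s/(2\hbar)}g^\sigma
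\]
continue analytically by Lemma~\ref{lem:param}(d). There $W$ equals their Wronskian times an analytic function, so $W$ is analytic. At a pole $p$ of $\omega$, \eqref{eq:gw} shows that $W$ tends to $g(p)g(\sigma(p))$.

Thus $W$ is rational, and its only possible pole is a simple one at $c$. By Theorem~\ref{thm:main} it does not vanish at any pole of $Q\,\dd z^2$. Therefore
\begin{gather}
W=W(\infty)\frac{z-q}{z-c},\qquad W(\infty)\neq0,\qquad P(q,t)\neq0. \label{eq:W}
\end{gather}
This defines a function $q(t;\hbar)$ that is analytic on $\Ta$ and analytic in $\hbar$ near every $\hbar>0$. We must show that it solves \eqref{eq:PJ} and that it is the Borel sum of \eqref{eq:formal}.

Let $F:=\ee^{s/\hbar}f$, where $s$ is the integral of $\omega$ from a simple zero along any path. For a path joining simple zeros, the path and its reversed image under $\sigma$ form a closed curve on the sphere $\R$, so
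\begin{gather}
\int\omega\in\pi\ii\Lambda\qquad\text{along every path from a simple zero to a simple zero}. \label{eq:periods}
\end{gather}
A change of path therefore multiplies $F$ by a constant independent of $t$. A change of sheet replaces $F$ by $1/F$. The jump condition reads $F_+=F_--\ii$ when $s$ is taken along the arc. So, as functions of $z$, all local determinations of $F$ are related by M\"obius transformations that do not depend on $t$.

At a simple zero we have $F=\psi_1/\psi_2$, and neither $\psi_k$ vanishes there because $g$ is positive. Since
\[
\hbar\,\dd F/F=W\omega/(gg^\sigma),
\]
it follows that away from the poles $F_z$ vanishes only at $z=q$, where it has a simple zero.

\begin{Remark}
Apart from the form of \eqref{eq:W}, this subsection applies to every analytic family of admissible differentials with constant residues. The critical points of $F$ are the apparent singularities of a Schr\"odinger equation with constant monodromy, and they never meet the poles of $Q\,\dd z^2$. With several double zeros this is the setting of the Garnier systems and their confluences.
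\end{Remark}

\subsection{Differential equations}

We follow the classical argument of Fuchs \cite{Fuchs} and Garnier \cite{Garnier}. Let $\{F,z\}$ denote the Schwarzian derivative. The functions
\[
U:=-\tfrac12\{F,z\},\qquad B:=F_t/F_z
\]
are single-valued in $z$, and they satisfy the identity
\begin{gather}
U_t=BU_z+2B_zU-\tfrac12B_{zzz}. \label{eq:compat}
\end{gather}
Away from the poles of $Q\,\dd z^2$ they are singular only at $q$. There $B$ has at most a simple pole. As at any simple critical point of $F$,
\begin{gather}
U=\frac{3}{4(z-q)^2}-\frac{\mu}{z-q}+G(z),\qquad G(q)=\mu^2, \label{eq:U}
\end{gather}
for some $\mu=\mu(t)$, with $G$ analytic at $q$.

The behavior at the poles follows from \eqref{eq:gw}, \eqref{eq:glambda}, and the formulas
\[
U=\tfrac14Y^2-\tfrac12(Y_z/Y)_z+\tfrac14(Y_z/Y)^2,\qquad Y:=\frac{s_z}{\hbar}+\frac{f_z}{f},\qquad B=\frac{s_t+\hbar f_t/f}{s_z+\hbar f_z/f}.
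\]
Write $y=z-z_0$ at a finite pole $z_0$, and $y=z$ at infinity.
\begin{itemize}\itemsep=0pt
\item At a double pole, $U=\hbar^{-2}Q-\frac14y^{-2}+o\big(y^{-2}\big)$ and $B=O(y)$. The exception is the moving pole $z=t$ in case VI, where $U$ has the same form but $B=-1+O(y)$.
\item At a pole of higher order, $U=\hbar^{-2}Q+o\big(Q^{1/2}/y\big)$ and $B\sim s_t/s_z$. At infinity this gives $B\sim1/(2z)$ in cases I and II, $B\sim z/t$ in case III, and $B\sim2$ in case IV. At the finite fourth-order pole in cases III and V it gives $B\sim-y/t$.
\end{itemize}
Hence $U$ and $B$ are rational. These conditions determine $B$, and they show that $PG-\hbar^{-2}V-L$ is independent of $z$, where
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|l}
 & B & L\\ \hline
\mathrm{I,\,II} & \frac1{2(z-q)} & 0\\
\mathrm{III} & \frac{z(z+q)}{t(z-q)} & \mu z\\
\mathrm{IV} & \frac{2z}{z-q} & -\frac1{4z}\\
\mathrm{V} & \frac{(q-1)z(z-1)}{t(z-q)} & \mu z^2+(\mu(q-2)-1)z-\frac1{4z}\\
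\mathrm{VI} & \frac{(q-t)z(z-1)}{t(t-1)(z-q)} & \mu z^2+(\mu(q-1-t)-1)z-\frac14\big(\frac tz-\frac{t-1}{z-1}+\frac{t(t-1)}{z-t}\big)
\end{array}
\]
In each case $B=\kappa P(q,t)/(z-q)+b_0+b_1(z-q)$ with $b_0$, $b_1$ independent of $z$. Insert this and \eqref{eq:U} into \eqref{eq:compat}. The coefficients of $(z-q)^{-3}$ and $(z-q)^{-1}$ give
\[
\dot q=2\kappa P\mu-b_0,\qquad \dot\mu=\kappa\big(\hbar^{-2}V_z+L_z-P_z\mu^2\big)+b_1\mu,
\]
with all functions evaluated at $z=q$. Put $v:=\mu-b_0/(2\kappa P)$. The subtracted term is $0$ in cases I and II, $3/(4q)$ in case III, $1/(2q)$ in case IV, and $(2q-1)/(2q(q-1))$ in cases V and VI. Substituting from the table, we obtain in every case
\[
\dot q=2\kappa Pv,\qquad \dot v=\kappa\big(\hbar^{-2}V_z-P_zv^2\big)+\frac{E}{2\kappa P}.
\]
Eliminating $v$ gives \eqref{eq:PJ}.

To prove (iii), consider $B^0:=s_t/s_z$. It is single-valued by \eqref{eq:periods}, it is analytic at the simple zeros, and it has at most a simple pole at $c$. At the poles it satisfies the same conditions as $B$. So $B^0$ is given by the table with $q$ replaced by $c$.

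In cases II--VI let $f_\infty$ be the value of $f$ at one of the two points over $z=\infty$. These points are distinguished on all of $\T$ by the sign of the leading coefficient of $\omega$. The relation $F_t=BF_z$ can be written as
\[
\hbar f_t/f=\big(B-B^0\big)s_z+\hbar Bf_z/f.
\]
As $z\to\infty$ the last term tends to zero by \eqref{eq:gw}. By the table, the first term on the right tends to $m(q-c)$ on the appropriate sheet. With \eqref{eq:glambda} and Theorem~\ref{thm:main} this gives \eqref{eq:Herglotz}. The final estimate in (iii) follows from the Schwarz lemma in the form $\big|\dot f_\infty\big|\le2\re(f_\infty)/d$.

\subsection{Borel summation}

Formula \eqref{eq:W} also defines $q$ for small complex $\hbar\in S$, and with $Q$ replaced by $\lambda^2Q$ for $\lambda$ near $1$. Denote the result by $q(t;\lambda,\hbar)$. Working locally in $t$, choose a small $\vartheta_0>0$ such that $\ee^{2\ii\varphi}Q$ is admissible for $|\varphi|\le2\vartheta_0$, and take $\vartheta=\frac12\pi-\vartheta_0$.

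For functions with values in a Banach algebra, the existence of a Gevrey expansion is preserved by products, and by inversion when the leading term is invertible \cite[Chapter~4]{Balser}. Hence $\mathcal{A}(\hbar)^{-1}$ has a Gevrey expansion. So does $W$, with leading term $1$, at any fixed point other than $c$ outside the disks and off $\Sigma$. Two such values determine $q$. Thus $q(t;\lambda,\hbar)$ has a Gevrey expansion in $S$ with leading term $c$, locally uniformly in $(t,\lambda)$.

The Riemann--Hilbert problem is unchanged when $\lambda$ and $\hbar$ are multiplied by the same positive number. Therefore $(\lambda\partial_\lambda+\hbar\partial_\hbar)q=0$, and $q\big(t;\ee^{\ii\varphi},\ee^{\ii\varphi}\hbar\big)$ does not depend on $\varphi$. This continues $q(t;\hbar)$, together with its Gevrey expansion, to small $\hbar$ with $|\arg(\hbar)|<\frac12\pi+\vartheta_0$.

The expansion solves \eqref{eq:PJ} formally, so it is the series \eqref{eq:formal}. By Watson's theorem, a function with a Gevrey expansion in a sector of opening greater than $\pi$ is the Borel sum of that expansion in the bisecting direction \cite[Chapters~4--6]{Balser}. This proves (ii).

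\subsection{Stokes curves}\label{sec:stokes}

An arc issuing from a simple zero ends at a zero or at a pole of $\omega$. Otherwise it would be a recurrent trajectory \cite[Section~11]{Strebel}, which is impossible on the sphere $\R$ by the Poincar\'e--Bendixson theorem.

Assume that $\Lambda\cap\ii\mathbb{R}=\{0\}$, so that $\pi\ii\Lambda$ contains no nonzero real number. Suppose that a point of $\T\setminus\Ta$ is not on a Stokes curve. By \eqref{eq:periods} no arc ends at a simple zero. So some arc, issuing say from $a$, ends at a point $\hat c$ over $c$, with $s=A_0>0$ there. Let $A(t)$ be the analytic continuation of the integral of $\omega$ along this arc. Since $s_z$ vanishes at $\hat c$,
\[
\dot A=s_t\big|_{\hat c}=\lim_{z\to c}B^0s_z=\pm\kappa\big(2P(c,t)V_{zz}(c,t)\big)^{1/2},
\]
a relation due to Kawai and Takei \cite{KT}. Hence the trajectory in $\T$ through our point can be parametrized by $\tau\in\mathbb{R}$ so that $A=A_0-\tau$.

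We claim that the arc continues to end at $\hat c$, with $s=A$ there, for all $0\le\tau<A_0$. This condition is open in $\tau$. Indeed, $s-A$ is the square of a local coordinate at $\hat c$, and it remains real on the arc.

The condition is also closed. The poles are at infinite distance in the metric $|\omega|$, so a subsequence of such arcs converges to a path from $a$ to $\hat c$ along which $s$ increases from $0$ to $A$. Suppose that this path meets a zero of $\omega$ at $s=A_1\in(0,A)$. According as the zero is a simple zero of $Q$, the point $\hat c$, or the point $\sigma(\hat c)$, the positive number $A_1$, $A-A_1$, or $A+A_1$ lies in $\pi\ii\Lambda$. This is excluded, and the claim follows.

As $\tau\uparrow A_0$, the $|\omega|$-distance from $a$ to $\hat c$ therefore tends to zero. But the point $\tau=A_0$ belongs to $\T$, so $a\neq c$ there. This contradiction proves (i) and completes the proof of Theorem~\ref{thm:six}. \qed

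\section{Proof of Theorem~\ref{thm:TT}}\label{sec:TT}

Choose $\alpha_n\to\alpha$ with $\re(\alpha_n)\ne0$. For these parameters $\Lambda=2\alpha_n\mathbb{Z}$ satisfies the condition in Theorem~\ref{thm:six}(i), and $\T$ is the set of $c$ with $c\big(4c^3+\alpha_n\big)\neq0$.

Every trajectory of \eqref{eq:PIIqd} in $\Omega^\pm(\alpha)$ tends to $c=\infty$ in both directions. This property is stable under perturbation, because for large $|c|$ the trajectories are nearly horizontal in the variable $c^3$, uniformly for bounded $\alpha$. So each compact subset of $\Omega^\pm(\alpha)$ lies in $\Ta$ for the parameter $\alpha_n$ when $n$ is large.

Theorem~\ref{thm:six}(iii) with $\hbar=1$ provides functions $f_n$ with positive real part on these sets. Multiply them by positive constants so that they have modulus one at a fixed point. They form a normal family, and a subsequence converges on $\Omega^\pm(\alpha)$ to a zero-free function $f$ with $\re(f)\ge0$. Then
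\[
u:=c+\frac{\dd}{\dd x}\log(f)
\]
is analytic on $\Omega^\pm(\alpha)$ and solves \eqref{eq:PII}. The Schwarz--Pick lemma in the half-plane $\re(X)>0$ gives $|\dd f/\dd X|\le\re(f)/\re(X)$. Hence $u$ satisfies the bound \eqref{eq:TTbound}. In particular,
\[
u=\pm\ii(x/2)^{1/2}+O\big(x^{-1}\big),\qquad x\to\infty,\qquad|\arg(x)|\le\tfrac16\pi.
\]

It remains to identify $u$ with $\tilde u:=u^\pm_{\mathrm{TT}}(\,\cdot\,;\alpha)$. For large $x$ in this sector the difference $D:=u-\tilde u$ is bounded and satisfies
\begin{gather}
D''=\big(x+2u^2+2u\tilde u+2\tilde u^2\big)D=\big({-}2x+O\big(x^{-1/2}\big)\big)D. \label{eq:D}
\end{gather}
Thus $|D|\le|D''|/|x|$. By Cauchy's estimate, $|D(x)|$ is at most half the maximum of $|D|$ on the circle of radius $2|x|^{-1/2}$ about $x$. Starting from a point with $|\arg(x)|\le\frac1{12}\pi$, we can repeat this step at least $\epsilon|x|^{3/2}$ times. So $D$ and $D'$ decay exponentially along the positive real axis.

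On that axis, however, \eqref{eq:D} shows that $\mathcal{E}:=|D'|^2+2x|D|^2$ satisfies $|\mathcal{E}'|\le C\mathcal{E}/x$. Such a function cannot decay faster than a power unless it is zero. Hence $D\equiv0$ for large $x$. Since $\tilde u$ is meromorphic on $\mathbb{C}$, the identity $u=\tilde u$ holds on all of $\Omega^\pm(\alpha)$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The idea is to place a pole with a very small residue on an arc of $\Gamma$. For $\lambda\ge0$ let
\[
\omega=\frac{\big(z^2-1\big)^{1/2}}{z^2+1}\left(1+\frac{\lambda}{2-z}\right)\dd z.
\]
For $\lambda=0$ the residues $\pm1$, $\pm2^{-1/2}$ are real and the only zeros are $z=\pm1$. By \eqref{eq:periods} and the first paragraph of Section~\ref{sec:stokes}, the differential is admissible. One arc lies over $(1,+\infty)$, and the other five avoid a small disk $|z-2|\le2d$.

For small $\lambda>0$ these five arcs persist. The first arc now ends at a pole $p$ over $z=2$, with residue $-\theta$, where $\theta:=\sqrt3\lambda/5$. So the differential is still admissible. It has double poles at $\pm\ii$, $2$, $\infty$, two simple zeros, and a double zero at $2+\lambda$. A M\"obius transformation taking the poles to $0$, $1$, $t$, $\infty$, with $2\mapsto\infty$, brings it to the form \eqref{eq:Q} of case VI.

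Take $\vartheta=\frac14\pi$. At the simple zeros and the other poles we use the parametrices of the appendix, leaving the first arc out of the integral \eqref{eq:inteq}. Over the disk $|z-2|\le d$ we set $\phi_1=1+\chi$ and $\phi_2=r(1-\chi)$ on the sheet of $p$, and $\phi_1=1$, $\phi_2=r$ on the other sheet. Here $r$ is as in Section~\ref{sec:reduction}, and
\[
\chi(z):=\frac1{2\pi}\int_{2-2d}^2\frac{\ee^{-s(y)/\hbar}}{z-y}\,\dd y.
\]
These functions satisfy Lemma~\ref{lem:param}(a). On the circle $|z-2|=d$ we have $\chi=O\big(\ee^{-\epsilon/|\hbar|}\big)$ uniformly for small $\lambda$. Hence \eqref{eq:small} holds uniformly in $\lambda$, for $\hbar\in S$ below a threshold independent of $\lambda$. In particular,
\[
g(p)=1+\chi(2)+O\big(|\hbar|(1+|\chi(2)|)\big).
\]

Write $s(y)=\tilde s(y)-\theta\log(2-y)$. As $\lambda\to0$, $\tilde s$ converges in $C^1[2-2d,2]$ to a positive function. Replacing $\tilde s(y)$ by $\tilde s(2)$ in the integral therefore makes an exponentially small error, uniformly in $\lambda$, and
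\[
\chi(2)=\frac{\hbar}{2\pi\theta}\ee^{-s_*/\hbar}+O(\hbar),\qquad s_*:=\tilde s(2)-\theta\log(2d).
\]
The number $s_*$ has a positive limit as $\lambda\to0$.

Put $\eta:=s_*/\hbar$ and define $\eta_0>0$ by $\eta_0\ee^{\eta_0}=s_*/(2\pi\theta)$. Then $\eta_0\to\infty$ as $\lambda\to0$. Uniformly on the disk $|\eta-\eta_0-\ii\pi|\le1$ we get
\[
g(p)=1+\ee^{\eta_0-\eta}+o(1).
\]
By Rouch\'e's theorem $g(p)$ has a zero in this disk, and at the zero $\arg(\hbar)=O(1/\eta_0)$.

In the coordinate of case VI, $(z-c)W$ is a polynomial of degree at most one whose coefficients are analytic in $\hbar$. At our zero its leading coefficient $g(p)g(\sigma(p))$ vanishes. The polynomial itself does not vanish, since $W=1+O(\hbar)$ at the other poles. So its root $q$ has a pole at this value of $\hbar$. By Theorem~\ref{thm:six}, $q$ is the continuation of the Borel sum. Taking $\lambda$ small completes the proof. \qed

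\appendix

\section{Local parametrices}\label{app}

Here we prove Lemma~\ref{lem:param} and the statements on parameters used in Section~\ref{sec:parameters}.

\subsection{Simple zeros}

This is the usual Airy parametrix. Over a small disk about $a_j$, the function $s$ is single-valued on $\R$ with a triple zero, $s^\sigma=-s$, and $\Gamma$ is the set where $s>0$. Let $\xi:=-s/(2\hbar)$, with $\arg(\xi)=\arg(-s)-\arg(\hbar)$ and $|\arg(-s)|<\pi$. Define
\[
\phi_1:=\mathcal{K}_{1/3}(\xi),\qquad \phi_2:=r\mathcal{K}_{2/3}(\xi),\qquad \mathcal{K}_\nu(\xi):=(2\xi/\pi)^{1/2}\ee^{\xi}K_\nu(\xi),
\]
where $K_\nu$ is the modified Bessel function. The formulas used below are in \cite[Sections~9.6, 10.32, 10.34, and~10.40]{DLMF}.

The connection formula
\[
\mathcal{K}_\nu\big(\ee^{-\ii\pi}\xi\big)-\mathcal{K}_\nu\big(\ee^{\ii\pi}\xi\big)=-2\ii\cos(\pi\nu)\ee^{-2\xi}\mathcal{K}_\nu(\xi)
\]
and $r^\sigma=-r$ give the jump condition for both functions. The function $\mathcal{K}_\nu$ has a Gevrey expansion in $1/\xi$ with leading term $1$ on closed subsectors of $|\arg(\xi)|<\frac32\pi$, which gives (c). With $\xi=\frac23\varsigma^{3/2}$, the variable $\varsigma$ is a conformal function of $z$ near $a_j$, and
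\[
\ee^{-\xi}\mathcal{K}_{1/3}(\xi)=2\sqrt\pi\,\varsigma^{1/4}\mathrm{Ai}(\varsigma),\qquad \ee^{-\xi}\mathcal{K}_{2/3}(\xi)=-2\sqrt\pi\,\varsigma^{-1/4}\mathrm{Ai}'(\varsigma).
\]
This gives (b) and the first part of (d). The quotient $(\phi_1\phi_2^\sigma-\phi_1^\sigma\phi_2)/r$ is a function of $s$ that has no jumps, is bounded, and tends to $-2$ at infinity. So it equals $-2$, which completes (a).

For real $\hbar$ we have $|\arg(\xi)|<\pi$, and
\[
\mathcal{K}_{1/3}(\xi)=C\int_0^\infty\ee^{-\tau}\tau^{-1/6}\left(1+\frac{\tau}{2\xi}\right)^{-1/6}\dd\tau,\qquad C>0.
\]
The argument of the integrand is at most $\frac16\pi$ in absolute value. Hence $|\arg(\phi_1)|\le\frac16\pi$, and $\phi_1$ does not vanish for $\xi\neq0$, including on $\Gamma$. It follows that $|\phi_1|$ is comparable to $\min\big(1,|\xi|^{1/6}\big)$. Moreover $|\mathcal{K}_{2/3}(\xi)|\le C\max\big(1,|\xi|^{-1/6}\big)$ and $|r|\le C\min\big(1,|\xi|^{1/3}\big)$, with $C$ independent of $\hbar<\hbar_1$. This gives the rest of (d).

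\subsection{Poles}

We treat all the poles at once, in the global coordinate $\zeta:=r/(z-a)$ on $\R$. In this coordinate $\sigma$ is $\zeta\mapsto-\zeta$ and the poles of $\omega$ are finite points.

Recall the local structure of trajectories \cite[Section~7]{Strebel}. At a simple pole, $\omega=-\theta\,\dd w/w$ in a suitable coordinate, and the arcs are the spirals $w=w_0\ee^{-s/\theta}$. An arc of $\Gamma$ can end there only if $\re(\theta)>0$, and then no arc of $\sigma(\Gamma)$ does. At a pole of order $n+1\geq2$ we have $s\sim s_0w^{-n}$. The arcs of $\Gamma$ arrive in directions where $s_0w^{-n}>0$, and those of $\sigma(\Gamma)$ in directions where $s_0w^{-n}<0$.

Let $\Gamma'$ be the part of $\Gamma$ on which $s\ge s_1$. For $\eta\in\Gamma'$ let $d(\eta)$ be the distance from $\eta$ to the pole at which its arc ends. By the preceding description there is $\epsilon>0$ such that the following hold for all large $s_1$:
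\begin{itemize}\itemsep=0pt
\item $|\dd\eta|\le Cd(\eta)\,\dd s$ along $\Gamma'$;
\item the disk of radius $2\epsilon d(\eta)$ about $\eta$ does not meet $\sigma(\Gamma')$;
\item the continuation of $s$ to this disk satisfies $\re(s/\hbar)\ge\epsilon s(\eta)/|\hbar|$ for $\hbar\in S$.
\end{itemize}

Consider the equations
\begin{gather}
\varphi_k(\zeta)=\zeta^{k-1}+\frac1{2\pi}\int_{\Gamma'}\frac{\ee^{-s(\eta)/\hbar}\varphi_k(-\eta)}{\zeta-\eta}\,\dd\eta,\qquad k=1,2. \label{eq:inteq}
\end{gather}
On bounded continuous functions on $\sigma(\Gamma')$, the integral operator has norm at most
\begin{gather}
C\int_{s_1}^\infty\ee^{-\epsilon s/|\hbar|}\,\dd s. \label{eq:norm}
\end{gather}
Fix $s_1$ so that this is less than $\frac12$ on $S$. Then \eqref{eq:inteq} has a unique solution on $\sigma(\Gamma')$, analytic in $\hbar$. The right-hand side extends it to the complement of $\overline{\Gamma'}$, and the Plemelj formula gives the jump condition on $\Gamma'$.

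The same estimate of the kernel bounds $\varphi_k$ on the disks of radius $\epsilon d(\eta)$ about the points $-\eta$. So the numerator in \eqref{eq:inteq} is analytic and $O\big(\ee^{-\epsilon s(\eta)/|\hbar|}\big)$ on the disk of radius $\epsilon d(\eta)$ about $\eta$. Given $\zeta$ near a pole $p$, indent the arcs within these disks so that they stay at distance at least $\epsilon'|\zeta-p|$ from $\zeta$, for a fixed small $\epsilon'$. Then $|\zeta-\eta|\ge\frac12\epsilon'|\eta-p|$ on the arcs ending at $p$. A similar bound holds with $\zeta$ replaced by any point within $\frac12\epsilon'|\zeta-p|$ of it.

Hence the integral is bounded near $p$ by a multiple of \eqref{eq:norm}, and property (e) follows by dominated convergence. The function $\varphi_1\varphi_2^\sigma-\varphi_1^\sigma\varphi_2$ has no jumps and at most logarithmic singularities. It is odd, and it is $-2\zeta+O(1)$ at infinity. So it equals $-2\zeta$.

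Choose the disks about the poles so small that the part of $\Gamma$ over them lies in the interior of $\Gamma'$. Then $\phi_1:=\varphi_1$ and $\phi_2:=(z-a)\varphi_2$ have properties (a), (b), (c), and (e). This proves Lemma~\ref{lem:param}.

\subsection{Parameters}\label{app:parameters}

Let $Q$ depend on $\lambda$ as in Section~\ref{sec:parameters}. An arc that tends to a pole eventually enters a trapping region, namely a disk about a simple pole of $\omega$ or a sector about a limiting direction. Such a region persists under perturbation, so admissibility is an open condition. The constants in the previous subsection can be chosen locally uniformly in $\lambda$.

Parametrize each arc by $s$. Then $\eta(s;\lambda)$ solves an ordinary differential equation with analytic coefficients, so it is analytic in $\lambda$. Written in the variable $s$, equation \eqref{eq:inteq} therefore has a kernel that is analytic in $\lambda$, and its solution is analytic in $\lambda$ too. For the Airy parametrix this is clear from the formulas.

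Finally, suppose that the residues do not depend on $\lambda$. Then the local forms $w=w_0\ee^{-s/\theta}$ and $s\sim s_0w^{-n}$ show that
\[
\frac{\eta(s;\lambda)-p(\lambda)}{\eta(s;\lambda_0)-p(\lambda_0)}\to1,\qquad \lambda\to\lambda_0,
\]
uniformly in $s\ge s_1$. So for given $\zeta-p$ one indentation serves for all $\lambda$ in a fixed neighborhood of $\lambda_0$. This gives the joint continuation used for \eqref{eq:glambda}.

\end{document}
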